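\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{problem}{Robust Multivariate Polynomial Regression Problem}
\newtheorem*{algo}{Algorithm 1}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pd}{\mathcal P_d}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bg}{\mathbf g}
\newcommand{\bth}{\bm\theta}
\newcommand{\poly}{\operatorname{poly}}

\title{Tight Bounds for Outlier Robust Multivariate Polynomial Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

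\begin{document}
\maketitle

\begin{abstract}
An unknown polynomial $p$ on $[-1,1]^n$, of degree at most $d$ in each variable, is observed at random points. Each label is an arbitrary outlier with probability $\rho<1/2$, and is otherwise within $\sigma$ of the truth. We give an algorithm that outputs a polynomial of the same degree within $(2+\eps)\sigma$ of $p$ in the $\ell_\infty$ norm. For constant $\rho$ and failure probability $\delta$, it uses $O(d\sqrt{n/\eps})^n\log(d/\eps\delta)$ Chebyshev samples or $O(d^2n/\eps)^n\log(1/\delta)$ uniform samples. It does not know $\sigma$, and its run-time is polynomial in the number of samples alone. Arora, Bhattacharyya, Boban, Guruswami and Kelman [ESA'24] needed $d^{\Theta(n^2)}$ samples for this guarantee, and asked whether the optimal number suffices.

We also prove matching lower bounds, valid when $d\ge2$ and $n+\log d$ is a large enough multiple of $\log(2/\eps)$. No algorithm achieves the factor $2-\eps$, even with unlimited samples and no outliers. The best previous constant was $1.09$, due to Kane, Karmalkar and Price [FOCS'17]. For $\rho>0$, the factor $2+\eps$ requires $\Omega(d\sqrt{n/\eps})^n\log(d/\delta)$ samples from any distribution. The algorithm and both lower bounds are new already for $n=1$.
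\end{abstract}

\section{Introduction}

Fitting a polynomial to noisy data is a basic learning task, and least squares fails at it as soon as one label is grossly wrong. We study the model of \cite{AK,GZ,KKP,ABBGK}, in which a constant fraction of the labels may be wrong and the fit must be accurate at every point. Let $\Pd$ be the space of real $n$-variate polynomials of degree at most $d$ in each variable, and let $\|\cdot\|$ be the $\ell_\infty$ norm on $[-1,1]^n$.

\begin{problem}
The parameters are a noise bound $\sigma\ge0$, an approximation factor $C$, an outlier probability $\rho<1/2$, a failure probability $\delta\in(0,1/3]$, and a distribution $\chi$ on $[-1,1]^n$. A polynomial $p\in\Pd$ is fixed. Points $\bx_1,\dots,\bx_M$ are drawn independently from $\chi$, and each is independently marked as an \emph{outlier} with probability $\rho$. An adversary sees all of this and chooses labels $y_i$, subject only to $|y_i-p(\bx_i)|\le\sigma$ for the unmarked points, the \emph{inliers}. Given the pairs $(\bx_i,y_i)$, the algorithm must output $\hat p\in\Pd$ such that $\|\hat p-p\|\le C\sigma$ with probability at least $1-\delta$.
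\end{problem}

For $n=1$, Kane, Karmalkar and Price \cite{KKP}, henceforth KKP, achieved $C=2+\eps$ for every $\rho<1/2$. They showed that $C>1.09$ is necessary for $d=2$, and that $C>1+\Omega(d^{-3})$ is necessary in general. Arora, Bhattacharyya, Boban, Guruswami and Kelman \cite{ABBGK} gave two algorithms for general $n$. The first uses $O_n(d^n\log d)$ Chebyshev samples, but it has an additive error $\eta$ and its run-time grows with $\log(\|p\|/\eta)$. The second has neither defect, but it uses $d^{\Theta(n^2)}$ samples. They left open whether one algorithm can have both advantages. The best approximation factor, and the right dependence on $n$ and $\eps$, also remained unknown.

\subsection{Main results}

The Chebyshev measure has density $\prod_i(\pi\sqrt{1-x_i^2})^{-1}$. We write $O(X)^n$ for $(KX)^n$ with $K$ a constant, and similarly $\Omega(X)^n$. A subscript $\rho$ allows the constant to depend on $\rho$. Throughout, $\eps\in(0,1]$.

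\begin{thm}\label{thm:main}
For all $n,d\ge1$, $\sigma\ge0$ and $\rho<1/2$, there is an algorithm that solves the problem with $C=2+\eps$. It uses
\[
M=O_\rho\big(d\sqrt{n/\eps}\big)^n\log\frac d{\eps\delta}
\qquad\text{or}\qquad
M=O_\rho\big(d^2n/\eps\big)^n\log\frac1\delta
\]
samples from the Chebyshev or the uniform measure, respectively. It is not given $\sigma$, and it performs $\poly(M)$ arithmetic operations whatever the labels are.
\end{thm}

This answers the question of \cite{ABBGK} and uses fewer samples than either of their algorithms. For $\sigma=0$ it recovers $p$ exactly. Our next two results hold under the hypothesis
\begin{equation}\label{eq:range}
d\ge2\qquad\text{and}\qquad n+\log d\ge K_0\log(2/\eps),
\end{equation}
where $K_0\ge1$ is an absolute constant. For fixed $\eps$ and $d\ge2$, this excludes only finitely many pairs $(n,d)$. In all lower bounds the algorithm may know $\sigma>0$, $\rho$ and $\chi$, and its run-time is unrestricted.

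\begin{thm}\label{thm:factor}
Assume \eqref{eq:range}. No algorithm solves the problem with $C=2-\eps$ and $\delta=1/3$. This holds for every $\chi$, every $M$ and every $\rho\ge0$.
\end{thm}

\begin{thm}\label{thm:free}
Assume \eqref{eq:range} and $\rho>0$. For every distribution $\chi$, solving the problem with $C=2+\eps$ requires $\Omega_\rho(d\sqrt{n/\eps})^n\log(d/\delta)$ samples.
\end{thm}

Under \eqref{eq:range} we have $\log(d/\eps\delta)\le(n+2)\log(d/\delta)$. So for constant $\rho\in(0,1/2)$, the sample complexity under the best possible distribution is
\[
\Theta\big(d\sqrt{n/\eps}\big)^n\log(d/\delta),
\]
and the Chebyshev measure attains it in polynomial time. For $n=1$ this reads $\Theta(d\eps^{-1/2}\log(d/\delta))$.

\begin{thm}\label{thm:unif}
Let $\chi$ be uniform and $C=2+\eps$.
\begin{enumerate}
\item[(a)] For all $n,d\ge1$ and $\rho\ge0$, every algorithm needs $\Omega(d^2n)^n\log(1/\delta)$ samples.
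\item[(b)] There is an absolute constant $K$ such that, if $\rho>0$ and $d\ge(2/\eps)^K$, every algorithm needs $(\eps/2)^K\,\Omega_\rho(d^2n/\eps)^n\log(1/\delta)$ samples.
\end{enumerate}
\end{thm}

Table~\ref{tab} compares these results with earlier ones.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Error & Chebyshev measure & Uniform measure & Run-time\\
\hline
\cite{KKP}, $n=1$ & $(2+\eps)\sigma$ & $O(\frac d\eps\log\frac d\eps)$ & $O(d^2/\eps^2)$ & $\poly(M)$\\
\cite{ABBGK} & $(2+\eps)\sigma+\eta$ & $O(dn/\eps)^n\log\frac d\eps$ & $O(dn/\eps)^{2n}\log\frac d\eps$ & $\poly(M,\log\frac{\|p\|}\eta)$\\
\cite{ABBGK} & $(2+\eps)\sigma$ & $\poly(d^{n^2},\eps^{-n})$ & $\poly(d^{n^2},\eps^{-n})$ & $\poly(M)$\\
Theorem~\ref{thm:main} & $(2+\eps)\sigma$ & $O(d\sqrt{n/\eps})^n\log\frac{2d}\eps$ & $O(d^2n/\eps)^n$ & $\poly(M)$\\
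\hline
Lower, \cite{ABBGK} & $O(\sigma)$ & $\Omega(d)^n\log d$ & $\Omega(d^2)^n$ & any\\
Lower, this paper & $(2+\eps)\sigma$ & $\Omega(d\sqrt{n/\eps})^n\log d$ & $\eps^{O(1)}\Omega(d^2n/\eps)^n$ & any\\
\hline
\end{tabular}
\caption{Bounds for constant $\rho$ and $\delta$. The last row holds in the ranges given in Theorems~\ref{thm:free} and~\ref{thm:unif}(b).}
\label{tab}
\end{table}

\begin{remark}[What is not settled]
For the uniform measure, our bounds match for constant $\eps$. For small $\eps$ and large $d$ they differ by a factor $\eps^{-O(1)}$, whose exponent does not depend on $n$. We do not determine the optimal dependence on $\rho$ as $\rho\to1/2$; Theorem~\ref{thm:general} gives our upper bound. We work with exact real numbers and do not treat the rounded inputs considered in \cite{ABBGK}. Some hypothesis like \eqref{eq:range} is necessary; see Remark~\ref{rem:range}.
\end{remark}

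\subsection{Main technical contributions}

There are two main ingredients. The first is a robust test for a candidate polynomial $q$ (Lemma~\ref{lem:score}). It takes medians of the residuals over \emph{halves} of small boxes. It either certifies that $q$ is accurate, or finds a point at which the sign of $p-q$ is known. In the angle variables $\theta_i=\arccos x_i$, it works with boxes of side about $\sqrt{\eps/n}/d$, where earlier work needed side $\eps/(nd)$.

The second is a \emph{spike} polynomial (Lemma~\ref{lem:spike}). It has degree $d$ and height almost $2$, yet it stays within almost $1$ of a cosine of frequency greater than $d$. Many translates of the spike are consistent with the same data, and no polynomial of degree $d$ is closer than about $2$ to all of them.

\subsection{Related Work}

The model is due to Arora and Khot \cite{AK}. Guruswami and Zuckerman \cite{GZ} handled $\rho<1/\log d$, and Daltrophe, Dolev and Lotker \cite{DDL} studied several variables with a factor that grows with $n$. The closest works are \cite{KKP,ABBGK}. From them we take the use of medians of residuals on a Chebyshev grid, and the idea that a region containing only outliers forces a factor $\log d$ in the sample complexity.

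That Chebyshev nodes determine $\|q\|$ up to a second-order error goes back to Ehlich and Zeller \cite{EZ}. Our update step is the relaxation method for linear inequalities \cite{MS}. Related iterations for corrupted linear systems use quantiles of residuals \cite{HNRS} or delete equations with large residuals \cite{HN}. Testing a fit on halfspaces recalls regression depth \cite{RH}.

Dai and Prymak \cite{DP} recently showed, by bounding the volume of a Euclidean ball, that norming sets for trigonometric polynomials of degree one in each of $n$ variables have $\Omega(\sqrt n)^n$ points. The $\sqrt n$ in Theorem~\ref{thm:free} has the same source. The best approximation factor is tied to the Jung constant of $\Pd$, which compares the radius of a set with its diameter \cite{Boh}. Filmus, Moran and Nesterova \cite{FMN} use this connection for a Euclidean reconstruction problem.

\subsection{Technical Overview}

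\paragraph{The algorithm.} Earlier algorithms treat the error $e=p-q$ as constant on each cell of a grid. We allow it to be affine. On a box of side $\sqrt{\eps/n}/d$, the affine approximation of $e$ is accurate to $O(\eps)\|e\|$ at \emph{most} points, though not at all points. A bound on empirical moments transfers this to the samples, for all $e$ at once.

The linear term is too large to ignore, but it is nonpositive on some half of the box. So if every half has a large median residual, then $e$ is positive at the center, and we can move $q$ towards $p$. Near the maximum of $e$ the linear term is small, so a large error is always detected.

These steps converge geometrically, which by itself gives a run-time depending on $\log(\|p\|/\sigma)$. To remove this dependence we start from a least squares fit. After polynomially many steps, either we have met an accurate polynomial, or the sample with the largest residual is an outlier. We delete that sample and restart, at most $M$ times.

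\paragraph{The lower bounds.} We build many polynomials within about $1$ of the same function, each with a peak of height about $2$ at its own location. The signs of the peaks form a pattern that no member of $\Pd$ can follow. For large $d$ the peaks are spikes with alternating signs. For large $n$ there is room for many more than $\dim\Pd$ almost disjoint peaks, and random signs work. Raising a peak by $O(\eps)$ violates the noise bound only on a set of volume $O(\sqrt{\eps/n}/d)^n$, which we call its \emph{hole}. The algorithm must find inliers in the holes, and this gives the sample complexity.

\paragraph{Organization.} Section~\ref{sec:prelim} has preliminaries. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, Section~\ref{sec:factor} proves Theorem~\ref{thm:factor}, and Section~\ref{sec:samples} proves Theorems~\ref{thm:free} and~\ref{thm:unif}.

\section{Preliminaries}\label{sec:prelim}

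\paragraph{Notations.} Logarithms are natural unless a base is shown. The letter $K$ denotes an absolute constant that may change from line to line. We put $N=\dim\Pd=(d+1)^n$ and $D=(2d+1)^n$. For $q\in\Pd$ write $q[\bth]=q(\cos\theta_1,\dots,\cos\theta_n)$. This is an even trigonometric polynomial of degree at most $d$ in each $\theta_i$, and every such function arises from some $q\in\Pd$. Under the Chebyshev measure, $\bth$ is uniform on $[0,\pi]^n$.

Let $\|\cdot\|_2$ be the $L^2$ norm of the Chebyshev measure. The kernel
\[
\mathcal K_{\bc}[\bth]=\prod_{i=1}^n\Big(1+2\sum_{k=1}^d\cos kc_i\cos k\theta_i\Big)
\]
satisfies $\langle q,\mathcal K_\bc\rangle=q[\bc]$ for $q\in\Pd$, and $\|\mathcal K_\bc\|_2^2\le D$. Hence $\|q\|_2\le\|q\|\le\sqrt D\|q\|_2$.

\begin{lem}[Bernstein--Szeg\H o inequality \cite{BE}]\label{lem:BS}
A real trigonometric polynomial $Q$ of degree at most $d$ satisfies $Q'(\theta)^2+d^2Q(\theta)^2\le d^2\|Q\|^2$ for all $\theta$.
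\end{lem}

Applied one variable at a time, this gives
\begin{equation}\label{eq:bern}
|\partial^\alpha q[\bth]|\le d^{|\alpha|}\|q\|,\qquad|\partial_iq[\bth]|\le d\sqrt{\|q\|^2-q[\bth]^2}\qquad(q\in\Pd).
\end{equation}
It also shows that $\arcsin(Q/\|Q\|)$ is $d$-Lipschitz, so
\begin{equation}\label{eq:diff}
\|Q(\cdot+t)-Q\|\le2\sin(dt/2)\,\|Q\|\qquad(0\le t\le\pi/d).
\end{equation}

\begin{lem}[VC theory \cite{AB}]\label{lem:VC}
Let $\mathcal A$ be a class of sets of VC dimension at most $V\ge1$. It cuts at most $(ek/V)^V$ subsets out of any $k\ge V$ points. For $k$ independent samples and $t\ge1$, with probability at least $1-e^{-t}$, every set in $\mathcal A$ has empirical frequency within $K\sqrt{(V+t)/k}$ of its probability.
\end{lem}

The sets $\{f>0\}$, for $f$ in a vector space of dimension $V$, have VC dimension at most $V$. So do their complements. We also use McDiarmid's inequality \cite{McD}: if changing one of $k$ independent inputs changes $W$ by at most $a$, then $\Pr[W\ge\E W+t]\le\exp(-2t^2/ka^2)$.

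\paragraph{Boxes.} Put
\[
\gamma=1-2\rho,\quad \xi=\frac\eps{24},\quad \ell=\min\Big\{\sqrt n,\Big\lceil\log_4\frac{48}\gamma\Big\rceil\Big\},\quad m=\big\lceil4\ell d\sqrt{n/\xi}\big\rceil,\quad h=\frac\pi{4m}.
\]
The \emph{nodes} are the $m^n$ points $\bc$ with coordinates $c_i=(2j_i-1)\pi/2m$, where $j_i\in\{1,\dots,m\}$. The \emph{box} of $\bc$ consists of the points $\bth=\bc+h\bu$ with $\bu\in[-1,1]^n$. For $\bv\in\R^n$, the \emph{half-box} in direction $\bv$ is the part where $\bv\cdot\bu\ge0$.

The algorithm discards all samples outside the boxes. Under the uniform measure, $\bth$ has density $\prod_i\frac12\sin\theta_i$. In that case the algorithm keeps a sample in a box with probability equal to the minimum of this density on the box, divided by its value at the sample. For both measures, the kept samples in a box are uniform in $\bu$. Trigonometric functions are evaluated only in preprocessing the samples and the nodes.

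\begin{defn}[Good box]\label{def:good}
A box with $k\ge1$ kept samples $\bu_1,\dots,\bu_k$ is \emph{good} if:
\begin{enumerate}
\item[(G1)] in every half-box, inliers outnumber outliers by at least $\gamma k/4$;
\item[(G2)] $W:=\sum_{\alpha\in\mathbb Z_{\ge0}^n}\frac{n^{-|\alpha|/2}}{\alpha!}\big|\frac1k\sum_{i=1}^k\bu_i^\alpha\big|\le3$.
\end{enumerate}
\end{defn}

Goodness does not depend on the labels.

\section{Main algorithmic result}\label{sec:alg}

\begin{thm}[Generalized version of Theorem~\ref{thm:main}]\label{thm:general}
Algorithm~1 solves the problem with $C=2+\eps$ in $\poly(M)$ arithmetic operations, given
\[
M=\gamma^{-2}\big(K\ell d\sqrt{n/\eps}\big)^n\log\frac d{\eps\delta}
\qquad\text{or}\qquad
M=\gamma^{-2}\big(K\ell^2d^2n/\eps\big)^n\log\frac1\delta
\]
samples from the Chebyshev or the uniform measure, respectively.
\end{thm}

Since $\ell\le\sqrt n$, these bounds improve on \cite{ABBGK} for non-constant $\rho$ as well.

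\paragraph{The score.} Fix $q\in\Pd$ and a node $\bc$. For each $\bv\in\{-m,\dots,m\}^n$, take a median of the residuals $y_i-q(\bx_i)$ over the kept samples in the half-box of $\bc$ in direction $\bv$ (zero if there are none). Let $\underline a_\bc(q)$ be the least of these medians and $\overline a_\bc(q)$ the greatest. The \emph{score} of $q$ is
\[
s(q)=\max_\bc\max\{\underline a_\bc(q),-\overline a_\bc(q)\}.
\]
Let $\bc$ attain the maximum, and define
\[
\textsc{Step}(q)=q\pm\frac{\eps\,s(q)}{8D}\,\mathcal K_\bc,
\]
with the sign $+$ if $s(q)=\underline a_\bc(q)$ and $-$ otherwise.

\begin{algo}
Let $T=\lceil1200D\eps^{-2}\log(15\sqrt{DM}/\eps)\rceil$, and let $A$ be the set of kept samples. While $A\ne\emptyset$, perform the following round.
\begin{enumerate}
\item Let $q_0\in\Pd$ minimize $\sum_{i\in A}(y_i-q_0(\bx_i))^2$.
\item For $t=0,\dots,T-1$, let $q_{t+1}=\textsc{Step}(q_t)$. Scores are computed from all kept samples, not only those in $A$.
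\item Delete from $A$ one sample maximizing $|y_i-q_T(\bx_i)|$.
\end{enumerate}
Return a polynomial of least score among all the $q_t$ of all rounds.
\end{algo}

The analysis has a deterministic part and a probabilistic part.

\begin{thm}[Error bound]\label{thm:det}
If every box is good, Algorithm~1 returns $\hat p$ with $\|\hat p-p\|\le(2+\eps)\sigma$.
\end{thm}

It rests on the next lemma, which we prove in Section~\ref{sec:score}.

\begin{lem}[Half-box medians]\label{lem:score}
Suppose every box is good. Let $q\in\Pd$, $e=p-q$ and $E=\|e\|$. Then:
\begin{enumerate}
\item[(a)] every node satisfies $\underline a_\bc(q)\le e[\bc]+\sigma+\xi E$ and $\overline a_\bc(q)\ge e[\bc]-\sigma-\xi E$;
\item[(b)] $(1-\xi)E\le s(q)+\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Call $q$ \emph{acceptable} if $s(q)\le(1+\eps/3)\sigma$. By Lemma~\ref{lem:score}(b), an acceptable $q$ has error at most $(2+\eps/3)\sigma/(1-\xi)\le(2+\eps)\sigma$. The output has the least score, so it suffices to show that some $q_t$ is acceptable. Suppose that none is.

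\emph{Every step makes progress.} Let $q$ be unacceptable, with score $s>0$ and error $e$ of norm $E$. Then $s-\sigma\ge\eps s/4$, and $E\le3s$ by Lemma~\ref{lem:score}(b). At the node and with the sign used by \textsc{Step}, Lemma~\ref{lem:score}(a) gives
\[
\pm e[\bc]\ge s-\sigma-\xi E\ge\eps s/8.
\]
The error $e'$ after the step therefore satisfies
\begin{equation}\label{eq:contract}
\|e'\|_2^2\le\|e\|_2^2-2\cdot\frac{\eps s}{8D}\cdot\frac{\eps s}8+\frac{\eps^2s^2}{64D}\le\Big(1-\frac{\eps^2}{576D}\Big)\|e\|_2^2,
\end{equation}
where we used $s\ge E/3\ge\|e\|_2/3$.

\emph{Every round deletes an outlier.} Suppose $A$ contains all kept inliers at the start of a round. Let $Z^2$ be the minimum value in line~1, with $Z\ge0$, and let $E_t=\|p-q_t\|$. Every inlier has residual at most $Z$ in absolute value under $q_0$. By (G1), so does every half-box median. Thus $0<s(q_0)\le Z$ and $E_0\le3Z$. By \eqref{eq:contract},
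\[
E_T\le\sqrt D\,\exp\Big(-\frac{T\eps^2}{1152D}\Big)\cdot3Z<\frac{\eps Z}{5\sqrt M}.
\]
Since $q_T$ is unacceptable, Lemma~\ref{lem:score}(a) gives $(1+\eps/3)\sigma<s(q_T)\le\sigma+(1+\xi)E_T$. Hence $\sigma\le4E_T/\eps$. Under $q_T$, every inlier therefore has absolute residual at most $\sigma+E_T\le5E_T/\eps<Z/\sqrt M$. By the minimality of $Z$, some sample of $A$ has absolute residual at least $Z/\sqrt M$. So line~3 deletes an outlier.

By induction no inlier is ever deleted. This is absurd, because inliers exist by (G1) and $A$ ends up empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $k_0=K\gamma^{-2}e^{2\sqrt n}$ with $K$ large. We claim that a box with $k$ kept samples fails to be good with probability at most $3e^{-k/k_0}$. This is trivial for $k<k_0$, so let $k\ge k_0$.

Every half-box has probability at least $1/2$. So the probabilities of being an inlier in it and an outlier in it differ by at least $\gamma/2$. Each of these two classes of events has VC dimension at most $n$. By Lemma~\ref{lem:VC} with $t=k/k_0$, except with probability $2e^{-k/k_0}$, all their frequencies are accurate to $\gamma/8$. This gives (G1).

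For (G2), note that $\E|\frac1k\sum_i\bu_i^\alpha|\le|\E\bu^\alpha|+k^{-1/2}$. The moment $\E\bu^\alpha$ vanishes unless all $\alpha_i$ are even, and it is always at most $1$. Hence
\[
\E W\le\cosh(n^{-1/2})^n+e^{\sqrt n}k^{-1/2}\le e^{1/2}+e^{\sqrt n}k^{-1/2}\le2.
\]
Changing one sample changes $W$ by at most $2e^{\sqrt n}/k$. McDiarmid's inequality gives $\Pr[W>3]\le\exp(-ke^{-2\sqrt n}/2)\le e^{-k/k_0}$. This proves the claim.

Let $\pi_\bc$ be the probability that a sample falls in the box of $\bc$ and is kept. Then $k$ is binomial, and $\E e^{-k/k_0}\le\exp(-M\pi_\bc/2k_0)$. So all boxes are good except with probability
\begin{equation}\label{eq:union}
3\sum_\bc\exp(-M\pi_\bc/2k_0).
\end{equation}
For the Chebyshev measure $\pi_\bc=(2m)^{-n}$, so $M\ge2k_0(2m)^n\log(3m^n/\delta)$ suffices.

For the uniform measure, put $j_i'=\min\{j_i,m+1-j_i\}$. Then
\[
\pi_\bc=\prod_ih\sin\big((4j_i'-3)h\big)\ge\prod_i\frac{j_i'}{3m^2}.
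\]
Take $M\ge2k_0(3m^2)^nL$ with $L=\log(3\cdot4^n/\delta)$. Since $\prod_ij_i'\ge1+\sum_i(j_i'-1)$, the sum \eqref{eq:union} is at most $3\cdot2^ne^{-L}(1-e^{-L})^{-n}\le\delta$. In both cases, absorbing $e^{2\sqrt n}$ and powers of $n$ into $K^n$ gives the stated bounds.

There are at most $M$ rounds. Each solves one linear system in $N$ unknowns and computes $T+1$ scores, and a score involves $m^n(2m+1)^n$ medians. Since $M\ge(2m)^n$, all of $N$, $D$, $1/\eps$, $T$ and $(2m+1)^n$ are at most $\poly(M)$.
\end{proof}

\subsection{Medians over half-boxes}\label{sec:score}

Put $\nu=1/(2\ell\sqrt n)$. We first show that a function with small Taylor coefficients is small at nearly all samples of a good box.

\begin{lem}\label{lem:flat}
Let $\bu_1,\dots,\bu_k\in[-1,1]^n$ satisfy \textup{(G2)}. Let $F$ be a real entire function with $|\partial^\alpha F(0)|\le a\nu^{|\alpha|}$ for all $\alpha$. Then $|F(\bu_i)|\le2a$ for all but at most $\gamma k/16$ indices $i$.
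\end{lem}

\begin{proof}
The Taylor coefficients of $F$ are bounded in absolute value by those of $a\exp(\nu\sum_ju_j)$. If $\ell=\sqrt n$, then $|F|\le ae^{1/2}$ on the whole cube. Otherwise $\ell=\lceil\log_4(48/\gamma)\rceil$, and the coefficients of $F^{2\ell}$ are bounded by those of $a^{2\ell}\exp(n^{-1/2}\sum_ju_j)$. Averaging term by term gives $\frac1k\sum_iF(\bu_i)^{2\ell}\le a^{2\ell}W\le3a^{2\ell}$. So at most $3\cdot4^{-\ell}k\le\gamma k/16$ indices have $|F(\bu_i)|>2a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
By (G1), if all but $\gamma k/16$ of the inliers in a half-box have residual at most $z$, then a strict majority of its samples do, and its median is at most $z$. The same holds with ``at least''. The residual of an inlier is within $\sigma$ of the value of $e$. So the lemma is clear if $E=0$, and we assume $E>0$.

Put $\lambda=dh$ and $\eta=\sqrt\xi/2$, so that $\lambda\le\eta\nu$. For a node $\bc$, write
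\[
e[\bc+h\bu]=e[\bc]+\bg\cdot\bu+F(\bu),
\]
where $F$ collects the terms of order at least two. By \eqref{eq:bern}, $|g_i|\le\lambda E$ and $|\partial^\alpha F(0)|\le\eta^2E\nu^{|\alpha|}$.

(a) By Lemma~\ref{lem:flat}, $|F|\le2\eta^2E=\xi E/2$ at all but $\gamma k/16$ samples of the box. Let $\bv\in\{-m,\dots,m\}^n$ be obtained by rounding each coordinate of $-m\bg/(\lambda E)$ to a nearest integer. If $\bv\cdot\bu\ge0$, then
\[
\bg\cdot\bu\le\Big(\bg+\frac{\lambda E}m\bv\Big)\cdot\bu\le\frac{n\lambda E}{2m}\le\frac{\xi E}{32}.
\]
So the median in direction $\bv$ is at most $e[\bc]+\sigma+\xi E$. The direction $-\bv$ gives the other inequality.

(b) Let $Q$ be an even trigonometric polynomial of degree at most $d$. Then $|Q|$ is maximized at a critical point in $[0,\pi]$, which is within $2h$ of one of the points $(2j-1)\pi/2m$. Since $\|Q''\|\le d^2\|Q\|$, we have $|Q|\ge(1-2\lambda^2)\|Q\|$ at that point. Applying this in each variable in turn, we find a node with
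\[
|e[\bc]|\ge(1-2n\lambda^2)E\ge(1-\eta^2/2)E.
\]
By symmetry, assume $e[\bc]>0$. At this node the second inequality in \eqref{eq:bern} gives $|g_i|\le\lambda\eta E\le\eta^2E\nu$. So Lemma~\ref{lem:flat} applies to $\bg\cdot\bu+F(\bu)$ with $a=\eta^2E$. At all but $\gamma k/16$ samples of the box, we get $e\ge(1-\frac52\eta^2)E\ge(1-\xi)E$. Hence every half-box median is at least $(1-\xi)E-\sigma$, and so is $s(q)$.
\end{proof}

\section{The factor two is optimal}\label{sec:factor}

We give one construction for large $n$ and one for large $d$. Each also has a version with raised peaks, which is used in Section~\ref{sec:samples}. By scaling we may take $\sigma=1+\eps/10$, so that
\begin{equation}\label{eq:thresholds}
(2-\eps)\sigma\le2-0.8\eps,\qquad(2+\eps)\sigma\le2+1.3\eps.
\end{equation}
We will choose $p$ at random and bound the average failure probability, which suffices. The following lemma is proved in Appendix~\ref{app:peaks}.

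\begin{lem}[Peaks]\label{lem:peaks}
There are polynomials $\Psi\in\Pd$ (for $d\ge1$) and $\Phi_\bz\in\Pd$ (for $d\ge2$ and $\bz\in[-1,1]^n$) with $\Psi(1,\dots,1)=\Phi_\bz(\bz)=1$, such that on the cube
\[
0\le\Phi_\bz(\bx)\le\prod_i\frac1{1+d^2(x_i-z_i)^2/160},\qquad0\le\Psi(\bx)\le\prod_i\frac1{1+d^2(1-x_i)/20}.
\]
Moreover, $\Psi(\bx)\le1/4$ whenever $x_1\le-1/2$.
\end{lem}

For $y>0$, it follows that
\begin{equation}\label{eq:level}
\Phi_\bz(\bx)\ge\tfrac1{1+y}\ \Rightarrow\ |\bx-\bz|^2\le\tfrac{160y}{d^2},\qquad
\Psi(\bx)\ge\tfrac1{1+y}\ \Rightarrow\ \sum_i(1-x_i)\le\tfrac{20y}{d^2}.
\end{equation}
This Euclidean ball has volume at most $(K\sqrt{y/n}/d)^n$. This simplex has volume at most $(Ky/nd^2)^n$.

\subsection{Many variables}

\begin{prop}\label{prop:many}
Let $d\ge2$ and $n\ge K\log(2/\eps)$ with $K$ large. Let $\chi$ be any distribution, $a\in\{2,2+2\eps\}$ and $k=400N$. There are $p_1,\dots,p_k\in\Pd$, a function $f$, and sets $H_1,\dots,H_k$ such that:
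\begin{enumerate}
\item[(i)] $|p_j-f|\le\sigma$ outside $H_j$;
\item[(ii)] $\chi(H_j)\le(K'\sqrt{\eps/n}/d)^n$ for an absolute constant $K'$, and $H_j=\emptyset$ if $a=2$;
\item[(iii)] every $q\in\Pd$ has $\|q-p_j\|\ge a$ for at least $0.4k$ indices $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G_\bz=\{\Phi_\bz>\eps/40\}$ and $H_\bz=\{\Phi_\bz>1/(1+\eps)\}$. For uniform $\bz$, \eqref{eq:level} and Fubini's theorem bound $\E\chi(H_\bz)$ by the volume of a ball of radius $\sqrt{160\eps}/d$. Call $\bz$ \emph{light} if $\chi(H_\bz)$ is at most twice this volume. At least half of the cube is light.

Suppose $G_\bz$ meets $G_{\bz'}$. For $t\ge0$ we have $(1+t(x-z)^2)(1+t(x-z')^2)\ge1+t(z-z')^2/2$, and so
\[
\prod_i\big(1+d^2(z_i-z_i')^2/320\big)^{-1}>(\eps/40)^2.
\]
Fix $\bz$, let $\bz'$ be uniform, and apply Markov's inequality to the $r$-th power, with $r=13000$. Using $(1+y)^r\ge1+ry$, the probability of this event is at most
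\[
\Big(\frac{40}\eps\Big)^{2r}\Big(\frac12\int_\R\frac{dw}{1+rd^2w^2/320}\Big)^n\le\Big(\frac{40}\eps\Big)^{2r}(4d)^{-n}.
\]
Since $N\le(3d/2)^n$ and $n\ge K\log(2/\eps)$, this is less than $1/2k$. So we can greedily choose light points $\bz_1,\dots,\bz_k$ with disjoint sets $G_{\bz_j}$.

Next we choose signs by a counting argument, as in \cite{Cov}. By Lemma~\ref{lem:VC}, there are at most $(400e)^N<e^{7N}$ sets of the form $\{j:q(\bz_j)>0\}$ with $q\in\Pd$. By Hoeffding's inequality, random signs differ from a fixed pattern in fewer than $0.4k$ places with probability at most $e^{-8N}$. Hence there are signs $s_j$ such that every $q\in\Pd$ has $s_jq(\bz_j)\le0$ for at least $0.4k$ indices.

Let $p_j=as_j\Phi_{\bz_j}$. Let $f=s_j$ on $G_{\bz_j}$ for each $j$, and $f=0$ elsewhere. Let $H_j=H_{\bz_j}$ if $a>2$, and $H_j=\emptyset$ otherwise. Then (ii) and (iii) hold. Outside $G_{\bz_j}$ we have $|p_j-f|\le1+a\eps/40\le\sigma$. On $G_{\bz_j}\setminus H_j$ we have $0\le a\Phi_{\bz_j}\le2$, so $|p_j-f|\le1$. This proves (i).
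\end{proof}

\subsection{Large degree}\label{sec:degree}

Put $\zeta=\eps/1000$, $\kappa=\zeta^2/4$ and $\omega=(1+\kappa)d$, and assume $d\ge\zeta^{-2}$. With $r=1-1/(\zeta d)$, define the \emph{spike} and the \emph{raised spike} by
\[
P(\theta)=(1-r^2)\sum_{k=0}^dr^k\cos((d-k)\theta),\qquad P^+(\theta)=P(\theta)+\frac{3\eps}{d+1}\sum_{k=0}^d\cos k\theta.
\]
The spike comes from truncating a M\"obius automorphism of the disc, the classical extremal function for bounded power series. Let
\[
\Theta=\{\theta:|\theta|\le200/d,\ |\cos\omega\theta|\ge1-4\eps\}.
\]
This set has length at most $K\sqrt\eps/d$.

\begin{lem}[Spikes]\label{lem:spike}
We have $P(0)\ge2-2\zeta$ and $P^+(0)=P(0)+3\eps$. For $|\theta|\le\pi$ and $y\in[0,1]$:
\begin{enumerate}
\item[(i)] $|P(\theta)|$ and $|P^+(\theta)|$ are at most $\min\{5,\ 9/(\zeta d|\theta|)\}$;
\item[(ii)] $|yP(\theta)-\cos\omega\theta|\le1+2\zeta$;
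\item[(iii)] $|yP^+(\theta)-\cos\omega\theta|\le1+2\zeta+\eps/20$, unless $\theta\in\Theta$ and $y\ge1/(1+7200\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z=e^{i\theta}$ and $G=(1-r^2)/(1-rz)$. Then
\[
P(\theta)=\operatorname{Re}\big(e^{-id\theta}G\,(1-(rz)^{d+1})\big),\qquad r^{d+1}\le e^{-1/\zeta}\le\zeta/2.
\]
In particular, $P(0)=(1+r)(1-r^{d+1})\ge2-2\zeta$ and $|P|\le2$. Since $|1-rz|\ge\max\{1-r,\,2\sqrt r|\theta|/\pi\}$, we have $|G|\le\min\{2,4/(\zeta d|\theta|)\}$. Also $|P^+-P|\le3\eps\min\{1,\pi/(d|\theta|)\}$. These bounds give (i). They also give
\begin{equation}\label{eq:PG}
\big|P(\theta)-\operatorname{Re}(e^{-i\omega\theta}G)\big|\le|G|r^{d+1}+\kappa d|\theta||G|\le2\zeta.
\end{equation}
Now $G-1=r(z-r)/(1-rz)$ has modulus $r<1$. This proves (ii) for $y=1$. The case $y=0$ is clear, and the rest follows by convexity.

Suppose the inequality in (iii) fails. By (ii), $y|P^+(\theta)-P(\theta)|>\eps/20$. This forces $y>1/60$ and $|\theta|<60\pi/d<200/d$. We have
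\[
|G-2|\le(1-r)+\frac{(1+r)r|z-1|}{|1-rz|}\le\zeta+2\zeta d|\theta|\le401\zeta.
\]
With \eqref{eq:PG}, this gives $|P^+(\theta)-2\cos\omega\theta|\le403\zeta+3\eps\le4\eps$. Therefore $1<|2y-1|\,|\cos\omega\theta|+4\eps$. It follows that $\theta\in\Theta$ and $|2y-1|>1-4\eps$. If $\eps\le1/120$, then $y>1/60\ge2\eps$, so $y>1-2\eps$. If $\eps>1/120$, we still have $y>1/60$. In both cases $y\ge1/(1+7200\eps)$.
\end{proof}

\paragraph{Blocks.} We place one spike in each of $B$ intervals, with $R$ possible positions per interval. Let
\[
R=1+\lceil2\kappa^{-2}\log(10/\zeta)\rceil\le(2/\eps)^K,\qquad w_j=2^{-(R-1)}\tbinom{R-1}j\quad(0\le j<R).
\]
Let $I_1,\dots,I_B\subseteq[\Delta,\pi-\Delta]$ be disjoint intervals of length $\Delta$, where
\begin{equation}\label{eq:BD}
B\ge36R^2,\qquad\Delta\ge100B/(\zeta^2d).
\end{equation}
Write $\bx=(\cos\theta_1,\bx')$ with $\theta_1\in[0,\pi]$. For each block $b\le B$, we are free to choose:
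\begin{itemize}
\item a point $t_b$ in the middle third of $I_b$;
\item a polynomial $\Phi_b(\bx')$ of degree at most $d$ in each variable, with values in $[0,1]$, equal to $1$ at some point $\bz_b$ (for $n=1$, take $\Phi_b=1$);
\item a set $L_b\subseteq\{0,\dots,R-1\}$ of raised positions, of weight $w(L_b)=\sum_{j\in L_b}w_j$.
\end{itemize}
Let $t_{b,j}=t_b+j\pi/\omega$. Let $P_{b,j}=P^+$ if $j\in L_b$, and $P_{b,j}=P$ otherwise. Define
\begin{align*}
p_{b,j}(\bx)&=(-1)^j\big(P_{b,j}(\theta_1-t_{b,j})+P_{b,j}(\theta_1+t_{b,j})\big)\Phi_b(\bx'),\\
f_b(\bx)&=\cos(\omega(\theta_1-t_b))\,\mathbf 1[\theta_1\in I_b],\\
H^*_{b,j}&=\{\bx:\theta_1-t_{b,j}\in\Theta,\ \Phi_b(\bx')\ge1/(1+7200\eps)\}.
\end{align*}
The expression for $p_{b,j}$ is even in $\theta_1$, so $p_{b,j}\in\Pd$. The hole $H_{b,j}$ is $H^*_{b,j}$ if $j\in L_b$, and is empty otherwise. By \eqref{eq:BD}, $(\pi R+200)/d\le\Delta/12$. So $t_{b,j}$ is at distance at least $\Delta/4$ from the complement of $I_b$, and $H^*_{b,j}$ lies in the slab $\{\theta_1\in I_b\}$. For $J\in\{0,\dots,R-1\}^B$, put $p_J=\sum_bp_{b,J_b}$.

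\begin{prop}\label{prop:blocks}
The construction has the following properties.
\begin{enumerate}
\item[(i)] For every $J$ and every set $S$ of blocks, $|\sum_{b\in S}(p_{b,J_b}-f_b)|\le\sigma$ outside $\bigcup_{b\in S}H_{b,J_b}$.
\item[(ii)] For every $q\in\Pd$ and every block $b$, there is a position $j_b(q)$ such that $\|p_J-q\|\ge2+3\eps w(L_b)-4\zeta$ for all $J$ with $J_b=j_b(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tilde p_{b,j}=(-1)^jP_{b,j}(\theta_1-t_{b,j})\Phi_b(\bx')\mathbf 1[\theta_1\in I_b]$. The difference $p_{b,j}-\tilde p_{b,j}$ involves at most two values of $P_{b,j}$, both at distance at least $\Delta/4$ from $2\pi\mathbb Z$. By Lemma~\ref{lem:spike}(i) and \eqref{eq:BD},
\begin{equation}\label{eq:tail}
\|p_{b,j}-\tilde p_{b,j}\|\le72/(\zeta d\Delta)\le\zeta/B.
\end{equation}

(i) At any point, at most one of the functions $\tilde p_{b,J_b}-f_b$ is nonzero. On its slab, $f_b=(-1)^j\cos(\omega(\theta_1-t_{b,j}))$ for every $j$. By Lemma~\ref{lem:spike}(ii),(iii) and \eqref{eq:tail}, the sum is at most $1+3\zeta+\eps/20\le\sigma$ in absolute value outside the holes.

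(ii) We have $\|p_J\|\le5+\zeta$, so any position works if $\|q\|>10$. Otherwise let $Q(\theta)=q(\cos\theta,\bz_b)$. Applying \eqref{eq:diff} $R-1$ times with $t=\pi/\omega$ gives
\[
\Big|\sum_jw_j(-1)^jQ(t_{b,j})\Big|\le10\sin\Big(\frac\pi{2(1+\kappa)}\Big)^{R-1}\le10(\cos\kappa)^{R-1}\le10e^{-\kappa^2(R-1)/2}\le\zeta.
\]
Hence some position $j=j_b(q)$ satisfies
\[
P_{b,j}(0)-(-1)^jQ(t_{b,j})\ge2-3\zeta+3\eps w(L_b).
\]
If $J_b=j$, then \eqref{eq:tail} gives $(-1)^jp_J(\cos t_{b,j},\bz_b)\ge P_{b,j}(0)-\zeta$, and the claim follows.
\end{proof}

If $\log d\ge K\log(2/\eps)$ with $K$ large, then \eqref{eq:BD} holds for
\begin{equation}\label{eq:choice}
B=\lfloor d^{1/3}\rfloor,\qquad\Delta=\pi/4B,
\end{equation}
and we may use any $B$ of the $2B$ intervals of length $\Delta$ that partition $[\pi/4,3\pi/4)$. Choose $K_0$ so that, under \eqref{eq:range}, this applies when $\log d\ge n$, and Proposition~\ref{prop:many} applies when $\log d<n$.

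\begin{proof}[Proof of Theorem~\ref{thm:factor}]
If $\log d<n$, use Proposition~\ref{prop:many} with $a=2$. Take $p=p_j$ for uniform $j$, and label every sample by $f$. The output is independent of $j$, so its error is at least $2$ with probability at least $0.4$.

If $\log d\ge n$, use \eqref{eq:choice} with $\Phi_b=1$ and $L_b=\emptyset$. Take $p=p_J$ for uniform $J$, and label every sample by $\sum_bf_b$. This is allowed by Proposition~\ref{prop:blocks}(i). The output is independent of $J$. By Proposition~\ref{prop:blocks}(ii), its error is at least $2-4\zeta$, except with probability $(1-1/R)^B\le e^{-36}$.

In both cases, \eqref{eq:thresholds} shows that the algorithm fails with probability greater than $1/3$.
\end{proof}

\begin{remark}\label{rem:range}
Neither condition in \eqref{eq:range} can be dropped. Suppose $\sigma$ is known and every box is good. Call $p'\in\Pd$ \emph{consistent} if (G1) holds when the samples within $\sigma$ of $p'$ are declared to be the inliers. Then $p$ is consistent, and consistent polynomials have score at most $\sigma$. Lemma~\ref{lem:score} holds with any of them in the role of $p$, so they form a set of diameter at most $2\sigma/(1-\xi)$. By Bohnenblust's theorem \cite{Boh}, a set in an $N$-dimensional normed space lies in a ball of radius $N/(N+1)$ times its diameter. So for fixed $n$ and $d$, taking $\xi<1/(N+1)$ gives a factor below $2$ with finitely many samples. For $d=1$, the space $\Pd$ is isometric to $\ell_\infty^N$, where the radius is half the diameter. There the factor $1/(1-\xi)$ is achievable.
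\end{remark}

\section{Sample Complexity Lower Bounds}\label{sec:samples}

We first show that an algorithm must sample the holes of the block construction many times.

\begin{lem}\label{lem:hide}
Let $\rho>0$. In the construction of Section~\ref{sec:degree}, suppose that $w(L_b)\ge1/2$ and $\chi(H_{b,j})\le\mu$ for all $b,j$. Any algorithm with factor $2+\eps$ and failure probability at most $\delta$ has
\[
M\mu>\frac\rho{e\log(1/\rho)}\log\frac{\sqrt B}\delta.
\]
\end{lem}

\begin{proof}
Suppose not. Let $k\ge0$ be the largest integer with $\rho^k\ge6\delta R/B$. Since $\sqrt B\ge6R$, we have $\rho^{k+1}<\delta/\sqrt B\le1/(18R)$. It follows that $eM\mu\le\rho(k+1)$.

Let $k_{b,j}$ be the number of samples in $H_{b,j}$. Call block $b$ \emph{sparse} if $k_{b,j}\le k$ for all $j$. We have
\[
\Pr[k_{b,j}>k]\le\Big(\frac{eM\mu}{k+1}\Big)^{k+1}\le\rho^{k+1}\le\frac1{18R}.
\]
By Markov's inequality, at least $B/2$ blocks are sparse with probability at least $8/9$.

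Take $p=p_J$ for uniform $J$. The adversary \emph{hides} a sparse block $b$ if all samples in $H_{b,J_b}$ are outliers and an independent coin of bias $\rho^{k-k_{b,J_b}}$ lands heads. Let $S$ be the set of hidden blocks. The samples are labeled by
\[
\sum_{b\in S}f_b+\sum_{b\notin S}p_{b,J_b},
\]
which is allowed by Proposition~\ref{prop:blocks}(i).

Condition on the sample locations. Holes in different blocks are disjoint. So each sparse block is hidden independently with probability exactly $\rho^k$, whatever $J$ is. Thus $S$ is independent of $J$. Given also $S$ and $(J_b)_{b\notin S}$, the labels are determined and $(J_b)_{b\in S}$ is uniform.

By Proposition~\ref{prop:blocks}(ii) and \eqref{eq:thresholds}, an output $q$ fails if $J_b=j_b(q)$ for some $b$. So it succeeds with conditional probability at most $(1-1/R)^{|S|}$. Averaging over $S$ and the locations, the failure probability is at least
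\[
\tfrac89\big(1-(1-\rho^k/R)^{B/2}\big)\ge\tfrac89\big(1-e^{-3\delta}\big)>\delta,
\]
since $\delta\le1/3$. This is a contradiction.
\end{proof}

\subsection{Lower bound against uniform sampling}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
(a) For this part take $\sigma=1$ and $p=\pm4\Psi$ with a random sign. Let $H=\{\Psi>1/4\}$. By Lemma~\ref{lem:peaks} and \eqref{eq:level}, $\chi(H)\le\min\{3/4,(K/nd^2)^n\}$. If no sample lands in $H$, the adversary gives every sample the label $0$. No output is within $3$ of both polynomials, so
\[
\delta\ge\tfrac12(1-\chi(H))^M\ge\tfrac12e^{-2M\chi(H)}.
\]
The bound follows, since $\log(1/2\delta)\ge\frac13\log(1/\delta)$.

(b) Take $B=36R^2$, $\Delta=100B/(\zeta^2d)$ and $I_b=[b\Delta,(b+1)\Delta)$. These intervals lie in $[\Delta,\pi-\Delta]$ when $d\ge(2/\eps)^K$. Let $\Phi_b$ be the polynomial $\Psi$ in $n-1$ variables, and raise every position. On every hole $\theta_1\le(B+1)\Delta$, an event of probability at most $((B+1)\Delta)^2\le(2/\eps)^K/d^2$. Using \eqref{eq:level} for the other coordinates, every hole has measure at most $(2/\eps)^K(K\eps/nd^2)^n$. Now apply Lemma~\ref{lem:hide}.
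\end{proof}

\subsection{Distribution-free lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
\emph{Case $\log d\ge n$.} Use \eqref{eq:choice}. At least $B$ of the $2B$ available slabs have $\chi$-measure at most $1/B$, and we take these as the blocks. For each block, choose $t_b$ uniformly from the middle third of $I_b$ and $\bz_b$ uniformly from $[-1,1]^{n-1}$. Let $\Phi_b=\Phi_{\bz_b}$.

Let $V$ be the length of $\Theta$ times the volume of an $(n-1)$-dimensional ball of radius $\sqrt{160\cdot7200\eps}/d$. Then $V\le(K\sqrt{\eps/n}/d)^n$. By \eqref{eq:level}, a fixed point of the slab lies in $H^*_{b,j}$ with probability at most $3V/\Delta$, and points outside the slab never do. Hence
\[
\E\sum_jw_j\,\chi(H^*_{b,j})\le\frac{3V}{B\Delta}\le4V.
\]
Fix $t_b$ and $\bz_b$ for which the sum is at most $4V$. Raise only the positions with small holes:
\[
L_b=\{j:\chi(H^*_{b,j})\le8V\}.
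\]
Then $w(L_b)\ge1/2$. Lemma~\ref{lem:hide} with $\mu=8V$ gives the theorem, because $\log(\sqrt B/\delta)=\Omega(\log(d/\delta))$.

\emph{Case $\log d<n$.} Use Proposition~\ref{prop:many} with $a=2+2\eps$, and let $\mu$ be its bound on $\chi(H_j)$. Take $p=p_j$ for uniform $j$. Let $X$ be the number of samples in $H_j$, so that $\E X\le M\mu$. If these samples are all outliers, the adversary labels every sample by $f$. Otherwise it uses $p_j$.

Let $q$ be the output that the algorithm would produce on the labels $f$. It is independent of $j$ and of the outlier marks. The event $\mathcal F=\{\|q-p_j\|\ge a\}$ has probability at least $0.4$, so $\E[X\mid\mathcal F]\le2.5M\mu$. By \eqref{eq:thresholds} and Jensen's inequality,
\[
\delta\ge\E\big[\mathbf 1_{\mathcal F}\,\rho^X\big]\ge0.4\,\rho^{2.5M\mu}.
\]
As $\delta\le1/3$, this gives $M\mu=\Omega_\rho(\log(1/\delta))$. In the present case $\log(d/\delta)\le2^n\log(1/\delta)$, and the factor $2^n$ is absorbed into the base.
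\end{proof}

\appendix
\section{Deferred Proof From Section~\ref{sec:factor}}\label{app:peaks}

\begin{proof}[Proof of Lemma~\ref{lem:peaks}]
We use the Fej\'er kernel. For $k\ge2$, let $T_k$ be the Chebyshev polynomial of degree $k$, and put
\[
\phi_k(w)=\frac{1-T_k(1-2w)}{2k^2w}.
\]
This is a polynomial of degree $k-1$ with $\phi_k(0)=1$. For $w=\sin^2\psi$ with $\psi\in[0,\pi/2]$,
\[
\phi_k(w)=\frac{\sin^2k\psi}{k^2\sin^2\psi}=1-\frac2{k^2}\sum_{j,l=1}^k\sin^2((j-l)\psi).
\]
Suppose $\psi\le\pi/2k$. Using $\sin t\ge2t/\pi$ on $[0,\pi/2]$ and $\sum_{j,l}(j-l)^2=k^2(k^2-1)/6$, we get
\[
\phi_k(w)\le1-\frac{4(k^2-1)}{3\pi^2}\psi^2\le1-\frac{k^2w}{10}.
\]
Suppose $\psi\ge\pi/2k$. Then $k^2w\ge2$, so $\phi_k(w)\le1/(k^2w)\le1/(1+k^2w/2)$. In both cases,
\[
0\le\phi_k(w)\le\frac1{1+k^2w/10}.
\]
Now take
\[
\Phi_\bz(\bx)=\prod_i\phi_{\lfloor d/2\rfloor+1}\Big(\frac{(x_i-z_i)^2}4\Big),\qquad\Psi(\bx)=\prod_i\phi_{d+1}\Big(\frac{1-x_i}2\Big).
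\]
Both lie in $\Pd$ and satisfy the stated bounds. Finally, $x_1\le-1/2$ corresponds to $w\ge3/4$. There $\phi_2(w)=1-w\le1/4$, and $\phi_k(w)\le1/(k^2w)<1/4$ for $k\ge3$.
\end{proof}

\end{document}
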